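\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,total={6in,8.7in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}{Assumption}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\mathcal{K}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\vb}{\tilde\pi_{n,\alpha}}
\newcommand{\uq}{\underline{q}}
\newcommand{\mom}{\mathbf{m}}
\newcommand{\M}{\mathsf{M}}
\allowdisplaybreaks

\title{\textbf{Sharp Rates of Variational Bayes Inference for Estimation and Model Selection in Mixtures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Mean-field approximations of tempered posteriors are known to estimate a finite mixture at the rate $\log(n)/n$. We study when the logarithm can be removed. For analytic components we obtain the rate $1/n$ at each fixed true mixture, at every temperature $\alpha\in(0,1]$. The model may be overfitted or non-identifiable, and its parameter space may be unbounded. We also compute the Evidence Lower Bound (ELBO) up to a bounded term, and show that its maximizer recovers the number of components. For univariate Gaussian location mixtures with a symmetric Dirichlet prior of parameter $a$, we find the exact order of the worst-case risk: it is the minimax rate $1/n$ if $a\le1$, and $\log(n)/n$ if $a>1$. After selection by the ELBO, it is $\log(n)/n$ for every $a$.
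\end{abstract}

\section{Introduction}

This paper is about the exact accuracy of Variational Bayes (VB) in finite mixtures. Its starting point is the work of Ch\'erief-Abdellatif and Alquier \cite{CA}, which builds on \cite{AR,BPY}. Their Theorem 3.1 bounds the R\'enyi risk of the mean-field approximation of a posterior tempered by $\alpha<1$. For Gaussian and multinomial mixtures with $K$ components, the bound is of order $K\log(nK)/n$. Their Theorem 4.1 gives the same rate when $K$ is chosen by the ELBO. However, the minimax rate for Gaussian location mixtures with fixed $K$ and bounded means is $1/n$ \cite{DWYZ}. It is thus natural to ask whether the logarithm comes from the proof or from the method.

The theory was extended to $\alpha=1$ under testing conditions in \cite{PBY,ZG}. These prior mass arguments also produce a logarithm, as they do for exact posteriors in Gaussian mixtures \cite{OL}. Khribch and Alquier \cite{KA} remove it by localization, provided that the variational family contains a distribution at bounded Kullback-Leibler divergence from a localized prior. Mixtures are singular models \cite{Wat}, in which this cannot be taken for granted; see \cite{BPP,WY} on the gap between the ELBO and the evidence.

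The most precise results on mixtures concern a different approximation, in which the latent labels are also made independent of the parameters. Following \cite{WW}, Wang and Yang \cite{WY} obtained the leading term of its ELBO, consistency of order selection, and root-$n$ rates up to logarithms. Pham, Le and Ho \cite{PLH} recently obtained its weak limits at the root-$n$ density scale, under second-order identifiability. Both papers fix the true distribution, and work with identifiable mixtures on a compact parameter space.

We study the estimator of \cite{CA}, in which the labels are summed out. Our main tool is a PAC-Bayesian inequality which keeps track of the entropy that a \emph{product} distribution has to spend. It gives the rate $1/n$ at a fixed truth, without identifiability (Theorem \ref{thm-rate}). Our main result, Theorem \ref{thm-uniform}, is uniform in the truth, so that components may merge or vanish as $n$ grows. It shows that for Gaussian location mixtures VB is minimax rate-optimal if and only if $a\le1$. This range contains all the symmetric Dirichlet priors allowed in \cite{CA}. We know of no earlier uniform bound without a logarithm for VB in such a model, and of no earlier proof that the logarithm can be necessary there.

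We then turn to model selection. The ELBO finds the true order, and the selected estimator has risk $O(1/n)$ at a fixed truth. In the worst case, on the other hand, the rate of \cite[Theorem 4.1]{CA} cannot be improved. This is an instance of the conflict between consistent selection and minimax estimation described by Yang \cite{Yang}.

Section \ref{sec-not} fixes the framework. Section \ref{sec-est} deals with a fixed number of components, and Section \ref{sec-sel} with its selection. Section \ref{sec-con} lists what remains open, and the proofs are in Section \ref{sec-proofs}.

\section{Background and notations}\label{sec-not}

Let $X_1,\dots,X_n$ be i.i.d.\ from $P^0$, with density $f^0$ with respect to a measure $\mu$. The components $Q_u$, $u\in\Theta\subset\R^d$, have jointly measurable densities $q_u$. Let $\mathcal S_K$ be the simplex. For $\theta=(p,\theta_1,\dots,\theta_K)\in\Theta_K=\mathcal S_K\times\Theta^K$, the mixture $P_\theta=\sum_jp_jQ_{\theta_j}$ has density $f_\theta$ and mixing measure $G_\theta=\sum_jp_j\delta_{\theta_j}$. We assume that $P^0=\sum_{k\le K_0}p_k^0Q_{\theta^0_k}$, where $K_0$ is as small as possible. The prior is
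\[
\Pi_K=\mathcal D_K(a,\dots,a)\otimes\pi_0^{\otimes K},\qquad a>0,
\]
where $\mathcal D_K$ is the Dirichlet distribution.

We write $\KL$ for the Kullback-Leibler divergence, $\TV$ for total variation, $H^2=\frac12\int(\sqrt f-\sqrt g)^2$ for the squared Hellinger distance, and $D_\alpha=\frac1{\alpha-1}\log\int f^\alpha g^{1-\alpha}$ for the R\'enyi divergence. Recall that
\[
H^2\le\TV,\qquad \TV^2\le2H^2\le D_{1/2}=-2\log(1-H^2),
\]
and that R\'enyi divergences of any two orders in $(0,1)$ are equivalent up to constants \cite{vEH}. Put $\TV(\theta)=\TV(P_\theta,P^0)$. Unless otherwise stated, the loss is
\[
D(\theta)=D_\alpha(P_\theta,P^0)\ \text{ if }\alpha<1,\qquad D(\theta)=\TV(\theta)^2\ \text{ if }\alpha=1 .
\]

Let $\mathcal F_K$ be the set of product distributions $\rho=\rho_p\otimes\rho_1\otimes\dots\otimes\rho_K$ on $\Theta_K$. With $r_n(\theta)=\sum_i\log(f^0/f_\theta)(X_i)$, define
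\[
\Phi_K(\rho)=\alpha\int r_n\,d\rho+\KL(\rho,\Pi_K),\qquad
\mathcal L(K)=\alpha\sum_{i=1}^n\log f^0(X_i)-\inf_{\rho\in\mathcal F_K}\Phi_K(\rho).
\]
The quantity $\mathcal L(K)$ is the optimal ELBO, and does not depend on $f^0$. The VB approximation $\vb^K$ is any measurable function of the data, with values in $\mathcal F_K$, that minimizes $\Phi_K$ up to an error of at most $1$. We will often use the Donsker-Varadhan inequality
\begin{equation}\label{DV}
\int h\,d\rho\le\KL(\rho,\nu)+\log\int e^h\,d\nu .
\end{equation}

The positive constants $b,c,C$ do not depend on $n$, and may change from line to line. Statements are made for $n\ge n_0$, where $n_0$ is another such constant. Likewise, $Z$ denotes a nonnegative random variable such that $\mathbb P(Z>x)\le Ce^{-cx}$ for all $x>0$.

\begin{asm}\label{A1}
There are a compact set $\Theta_0\subset\Theta$ containing the $\theta_k^0$, a positive $\mu$-integrable function $\uq$ and $c_0>0$ with the following properties. Let $\Hs$ be the Hilbert space with norm $\|f\|^2=\int f^2/\uq\,d\mu$.
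\begin{enumerate}
\item[(i)] The map $u\mapsto q_u$ on $\Theta_0$ extends to a real-analytic map from a neighbourhood of $\Theta_0$ in $\R^d$ to $\{f\in\Hs:\int f\,d\mu=1\}$. Any mixture of at most $K$ components from $\Theta_0$ within total variation distance $c_0$ of $P^0$ has density at least $c_0\uq$.
\item[(ii)] For all $\theta\in\Theta_K$, $\TV(\theta)\ge c_0\eta(\theta)$, where $\eta(\theta)=\sum_jp_j\mathbf 1\{\theta_j\notin\Theta_0\}$. If $\alpha=1$, this holds with $\sup_{E\in\mathcal A}|P_\theta(E)-P^0(E)|$ on the left, for a countable Vapnik-Chervonenkis class $\mathcal A$.
\item[(iii)] For all $v\in\Theta$ and $\varepsilon>0$, $\pi_0\{u:\TV(Q_u,Q_v)\le\varepsilon\}\le\varepsilon^d/c_0$.
\end{enumerate}
\end{asm}

\begin{asm}\label{A2}
For $k\le K_0$ and $\varepsilon\le1$, $\pi_0\{u\in\Theta_0:|u-\theta_k^0|\le\varepsilon\}\ge c\varepsilon^d$.
\end{asm}

Condition (ii) is empty when $\Theta_0=\Theta$. No smoothness is required outside $\Theta_0$, where the likelihood may be unbounded.

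\section{Variational Bayes estimation of a mixture}\label{sec-est}

\subsection{A PAC-Bayesian inequality}

Throughout, $\tau=n^{-1/2}$. For $\theta\in\Theta_K$, let $I=\{j:\theta_j\in\Theta_0\}$. For $J\subset I$ and $i\in J$, let $V_J$ be the $(|J|-1)$-dimensional volume in $\Hs$ of the parallelepiped spanned by the $q_{\theta_j}-q_{\theta_i}$, $j\in J\setminus\{i\}$. It does not depend on $i$, and equals $1$ if $|J|=1$. Define
\begin{equation}\label{defW}
W(\theta)=\tau^{1-aK}\prod_{j\in I}\Big(1\vee\frac{p_j}{\tau}\Big)^{d-a}\ \max_{\emptyset\ne J\subset I}\ V_J\prod_{j\in J}\frac{p_j}{\tau}
\end{equation}
if $\eta(\theta)\le1/2$, and $W(\theta)=1$ otherwise. Then $c\le W\le Cn^C$. Informally, $1/W(\theta)$ is the prior mass of a product set around $\theta$ on which $P_\theta$ varies by $O(\tau)$.

\begin{thm}\label{thm-pac}
Let $\alpha\in(0,1]$. Under Assumption \ref{A1}, almost surely, for all $\rho\in\mathcal F_K$,
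\[
\Phi_K(\rho)\ge\int\big[c\,nD(\theta)+\log W(\theta)\big]\rho(d\theta)-Z .
\]
The constants depend on $P^0$ only through $\Theta_0,\uq,c_0,\mathcal A$ and an upper bound on $K_0$.
\end{thm}

The term $\log W$ is the new feature. It cancels the logarithm in the usual upper bound on $\Phi_K(\vb^K)$.

\begin{thm}\label{thm-rate}
Let $\alpha\in(0,1]$ and $K\ge K_0$. Under Assumptions \ref{A1} and \ref{A2},
\[
n\int D\,d\vb^K\le Z,\qquad\text{so that}\qquad \E\Big[\int D\,d\vb^K\Big]\le\frac Cn .
\]
Moreover $\big|\mathcal L(K)-\alpha\sum_i\log f^0(X_i)+\lambda_K\log n\big|\le Z$, where
\[
2\lambda_K=K_0(d+1)-1+(K-K_0)\min(a,d).
\]
If $\Theta_0=\Theta$, the loss at $\alpha=1$ can be replaced by $H^2(P_\theta,P^0)$.
\end{thm}

The formula for $\lambda_K$ holds even when the Fisher information of the $K_0$-component model is singular. Its threshold is $a=d$, whereas it is $a=(d+1)/2$ when the labels are factorized \cite{WW,WY}.

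\subsection{Application to multinomial and exponential family mixtures}

\begin{cor}\label{cor-exp}
Assumptions \ref{A1} and \ref{A2} hold for every $K$, with $\Theta_0=\Theta$, in the following cases.
\begin{enumerate}
\item The components are distributions on a finite set, $\Theta$ is the corresponding simplex, $\pi_0$ is uniform and $f^0>0$.
\item The components belong to a minimal exponential family with natural parameter space $\R^d$. The set $\Theta$ is a convex body, on which $\pi_0$ has a density bounded above and away from zero.
\end{enumerate}
\end{cor}

The second case includes Poisson, binomial, latent class and multivariate Gaussian location mixtures, whether or not they are identifiable.

\subsection{Application to Gaussian mixture models}

We begin with the component priors of \cite[Corollaries 3.4 and 3.5]{CA}, without any truncation.

\begin{cor}\label{cor-gauss}
Assumptions \ref{A1} and \ref{A2} hold for every $K$ and every true finite mixture in the following cases.
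\begin{enumerate}
\item $Q_u=\mathcal N(u,1)$, $\Theta=\R$ and $\pi_0=\mathcal N(0,\mathcal V^2)$.
\item $Q_u=\mathcal N(m,\sigma^2)$ with $u=(m,\sigma^2)\in\R\times(0,\infty)$. Under $\pi_0$, $\sigma^2$ is Inverse-Gamma with shape $1$, and $m$ given $\sigma^2$ is $\mathcal N(0,\mathcal V^2)$ or $\mathcal N(0,\mathcal V^2\sigma^2)$.
\end{enumerate}
\end{cor}

The constant in Theorem \ref{thm-rate} depends on $P^0$. The next result says exactly when it can be made uniform in the first model. Any other known variance reduces to this model by scaling. Let $\mathcal P_{K,L}$ be the set of mixtures of at most $K$ unit-variance Gaussians with means in $[-L,L]$.

\begin{thm}\label{thm-uniform}
Consider case 1 of Corollary \ref{cor-gauss}, with $K\ge2$, $L>0$ and $\alpha\in(0,1]$. At $\alpha=1$, take $D(\theta)=H^2(P_\theta,P^0)$. Then
\[
\sup_{P^0\in\mathcal P_{K,L}}\E\Big[\int D\,d\vb^K\Big]\ \asymp\
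\begin{cases}1/n&\text{if }a\le1,\\ \log(n)/n&\text{if }a>1,\end{cases}
\]
with constants depending only on $K,L,\mathcal V,a$ and $\alpha$.
\end{thm}

No separation of the means and no lower bound on the weights is assumed. When $a>1$, the ELBO rewards merging the components. This reward is large enough to hide a second component of weight $c\sqrt{\log(n)/n}$. When $a\le1$, we prove that no configuration enjoys such an advantage.

\subsection{Extension to the estimation of the parameters}

Parameter estimation was left open in \cite{CA}. Let $G^0=\sum_kp^0_k\delta_{\theta_k^0}$, and let $\mathcal W$ be the Wasserstein distance for the cost $1\wedge|u-v|$.

\begin{thm}\label{thm-wass}
In the setting of Theorem \ref{thm-rate}, assume that $P_\theta=P^0$ implies $G_\theta=G^0$. Assume also that the $q_u$ and their first partial derivatives in $u$, at $u=\theta_1^0,\dots,\theta_{K_0}^0$, are linearly independent. Then, for all $M\ge2$,
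\[
\E\Big[\vb^K\big(\mathcal W(G_\theta,G^0)>M/\sqrt n\big)\Big]\le\frac C{\log M}.
\]
\end{thm}

This root-$n$ rate holds for every $a$ and every $K\ge K_0$. It covers both models of Corollary \ref{cor-gauss}, although the second one is not second-order identifiable.

\section{Variational Bayes model selection}\label{sec-sel}

As in \cite{CA}, let $\hat K$ maximize $\mathcal L(K)+\log\pi_K$. We allow two ranges for $K$:
\begin{itemize}
\item $1\le K\le K_{\max}$, with $K_{\max}\ge K_0$, any positive weights $\pi_K$, and $\alpha\in(0,1]$;
\item all $K\ge1$, with $\pi_K=2^{-K}$ and $\alpha\in(0,1)$.
\end{itemize}

\begin{thm}\label{thm-sel}
Suppose that Assumptions \ref{A1} and \ref{A2} hold for each $K$ in the range, with constants that may depend on $K$. Then
\[
\mathbb P(\hat K\ne K_0)\le Cn^{-b},\qquad \E\Big[\int D\,d\vb^{\hat K}\Big]\le\frac Cn .
\]
\end{thm}

\begin{thm}\label{thm-sel-unif}
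In the setting of Theorem \ref{thm-uniform}, if $K$ belongs to the range, then for every $a>0$,
\[
\sup_{P^0\in\mathcal P_{K,L}}\E\Big[\int D\,d\vb^{\hat K}\Big]\asymp\frac{\log n}n .
\]
\end{thm}

Thus, when $a\le1$, selecting the order is worse in the minimax sense than fitting a fixed upper bound on it.

\section{Conclusion}\label{sec-con}

In the well-specified models studied here, the logarithm in the bounds of \cite{CA} disappears at a fixed truth. For Gaussian location mixtures it disappears uniformly exactly when $a\le1$ and the order is not selected.

Our results have several limits. They need more regularity than the abstract theorem of \cite{CA}, and they do not cover misspecification or asymmetric Dirichlet priors. We have not tracked the dependence of the constants on $K$. The uniform rate remains open for unknown variances and in higher dimension. At $\alpha=1$ with unknown variances, our loss is $\TV^2$ rather than $H^2$. Finally, we study near-global maximizers of the ELBO with the labels summed out. Coordinate ascent with labels optimizes a different objective.

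\section{Proofs}\label{sec-proofs}

For $\omega\in\Omega_k=\mathcal S_k\times\Theta_0^k$, put $N(\omega)=\|f_\omega-f^0\|$. By Cauchy-Schwarz, $\TV(\omega)\le CN(\omega)$. If $\eta(\theta)<1$, we denote by $\omega(\theta)$ the parameter obtained by deleting the components outside $\Theta_0$ and renormalizing the weights.

\subsection{Some useful lemmas}

\subsubsection{Local covering of an analytic mixture model}

Using ideals of analytic functions to control a singular likelihood is an idea from Watanabe's theory \cite{Wat}. Local entropy bounds for location mixtures are in \cite{GvH,DWYZ}.

We need the following form of division with bounds \cite[Chapter II, Section D]{GR}. Let $F_1,\dots,F_M$ be holomorphic near a point, and let $U$ be a small neighbourhood of that point. There are a smaller neighbourhood $U'$ and a constant $C$ such that any bounded holomorphic $F$ on $U$, whose germ is in the ideal $(F_1,\dots,F_M)$, can be written $F=\sum_ih_iF_i$ on $U'$, with $h_i$ holomorphic and $\sup_{U'}|h_i|\le C\sup_U|F|$.

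\begin{lemma}\label{lem-cover}
Assume the analyticity in Assumption \ref{A1}(i), and let $k\le K$. Let $\mathcal B$ be a linear space of bounded functions, containing the constants and dense in $L^2(\uq\mu)$. The following hold uniformly over mixtures $P^0$ of $K_0$ components from $\Theta_0$.
\begin{enumerate}
\item[(a)] There are finitely many $\varphi_i\in\mathcal B$ such that $N(\omega)\le C\max_i|\int\varphi_i(f_\omega-f^0)d\mu|$ on $\Omega_k$.
\item[(b)] For $\varepsilon\in(0,1)$ and $t>0$, the set $\{\omega\in\Omega_k:N(\omega)\le t\}$ can be cut into at most $C_\varepsilon$ pieces with the following property. For each piece and each $\omega_*$ in it, there is a holomorphic map $v$ from $\{z\in\mathbb C^{M'}:\max|z_i|<2\}$ to the complexification of $\Hs$, with $M'\le C$, $\int v(z)d\mu=0$ and $\|v(z)\|\le\varepsilon t$, such that $f_\omega-f_{\omega_*}\in v([-1,1]^{M'})$ for all $\omega$ in the piece.
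\end{enumerate}
\end{lemma}

\begin{proof}
The map $F(\omega,\omega^0)=f_\omega-f_{\omega^0}$ is analytic near the compact set $\Omega_k\times\Omega_{K_0}$, the weights varying in the affine hulls of the simplices. Its values are in $\Hs_0=\{f\in\Hs:\int f\,d\mu=0\}$. The functions $\varphi\uq\in\Hs_0$ with $\varphi\in\mathcal B$ are dense in $\Hs_0$. Hence there is an orthonormal sequence $e_l=\varphi_l\uq$ of such functions whose closed span contains the range of $F$. The coordinates of $F$ are $F_l=\int\varphi_lF\,d\mu$.

Near a given point, extend $F$ to a bounded holomorphic map on a complex ball $U_0$. The ring of germs is Noetherian, so the germs of all the $F_l$ lie in $(F_1,\dots,F_M)$ for some $M$. Choose $U$ relatively compact in $U_0$, and write $F_l=\sum_{i\le M}h_{li}F_i$ on $U'$ as above. By the mean value inequality,
\[
\sum_l\sup_U|F_l|^2\le C\int_{U_0}\|F\|^2<\infty .
\]
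So $h_i=\sum_lh_{li}e_l$ is bounded and holomorphic on $U'$, and $F=\sum_{i\le M}F_ih_i$ there. Finitely many relatively compact subsets of such sets $U'$ cover $\Omega_k\times\Omega_{K_0}$. This proves (a).

For (b), fix $\omega^0$ representing $P^0$, and work in one set of this cover. We have $|F_i|\le N\le t$. Cut the set so that, on each piece, the coordinates of $\omega$ vary by at most $\varepsilon'$ and the $F_i$ by at most $\varepsilon't$. Then
\[
v(z,z')=\sum_{i\le M}\big(F_i(\omega_*,\omega^0)+\varepsilon'tz_i\big)\,h_i(\omega_*+\varepsilon'z',\omega^0)-F(\omega_*,\omega^0)
\]
has norm at most $C\varepsilon't$. Take $\varepsilon'=c\varepsilon$.
\end{proof}

\subsubsection{A lower bound on the entropy of a product distribution}

\begin{lemma}\label{lem-ent}
(a) Let $\rho\in\mathcal F_K$, $t>0$ and $s_j=t\vee\int p_j\,d\rho$. With $C$ depending only on $d$ and on the constant in Assumption \ref{A1}(iii),
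\[
\KL(\rho_j,\pi_0)\ge d\log\frac{s_j}t-C-\frac2t\int\TV(\theta)\,d\rho .
\]
(b) If $\rho\in\mathcal F_k$ is supported by $\Omega_k$, and $W$ is defined with $k$ in place of $K$, then
\[
\KL(\rho,\Pi_k)\ge\int\log W\,d\rho-C\int(1+N/\tau)\,d\rho .
\]
\end{lemma}

\begin{proof}
(a) We may assume $s_j>t$. Draw $\theta$ from $\rho$, and obtain $\theta'$ by redrawing $\theta_j$ independently. Then
\[
p_j\TV(Q_{\theta_j},Q_{\theta_j'})=\TV(P_\theta,P_{\theta'})\le\TV(\theta)+\TV(\theta').
\]
By independence, some $v$ satisfies $s_j\int\TV(Q_u,Q_v)\rho_j(du)\le2\int\TV(\theta)\,d\rho$. Apply \eqref{DV} to $h(u)=-s_j\TV(Q_u,Q_v)/t$. By (iii), $\int e^hd\pi_0\le C(t/s_j)^d$.

(b) Take $t=\tau$, fix $\theta_1,\dots,\theta_k$, and define $h(p)$ by
\[
e^{h}=We^{-N/\tau}\prod_j(\tau/s_j)^de^{-p_j/s_j}.
\]
Bound the maximum in \eqref{defW} by a sum over $J$. The term indexed by $J$, multiplied by the Dirichlet density, is at most
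\[
C\tau^{1-|J|}V_Je^{-N/\tau}\prod_{j\in J}p_j\chi_j(p_j)\prod_{j\notin J}\chi_j(p_j),
\qquad
\chi_j(x)=\Big(\frac{x\vee\tau}{s_j}\Big)^de^{-x/s_j}\frac{x^{a-1}}{(x\vee\tau)^a}.
\]
Since $s_j\ge\tau$, we have $x\chi_j(x)\le C$ and $\int_0^\infty\chi_j\le C$. Suppose $V_J>0$ and fix $(p_j)_{j\notin J}$. Then $f_\omega$ is an affine function of the $|J|-1$ remaining free weights, with Jacobian $V_J$. So the integral of $e^{-N/\tau}$ over these weights is at most $C\tau^{|J|-1}/V_J$.

It follows that $e^h$ has Dirichlet integral at most $C$. By \eqref{DV}, the Kullback-Leibler divergence of $\rho_p$ from the Dirichlet prior is at least $\int h\,d\rho_p-C$. Integrate over $\theta_1,\dots,\theta_k$, use $\int p_j\,d\rho\le s_j$, and add the $k$ inequalities (a).
\end{proof}

\subsubsection{Gaussian components far from the truth}

\begin{lemma}\label{lem-far}
Let $\Theta_0\subset\R\times(0,\infty)$ be compact, and let $\Theta_1$ be a compact subset of its interior. For Gaussian mixtures $P_\theta$ and $P^0$ with at most $K$ components, those of $P^0$ being in $\Theta_1$,
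\[
\kappa:=\sup_{E\ \mathrm{interval}}|P_\theta(E)-P^0(E)|\ge c\,\eta(\theta).
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of pairs with $\kappa=o(\eta)$. Along a subsequence, the true atoms converge. Each fitted atom either converges in $\R\times[0,\infty)$ or escapes to infinity. Call a fitted atom \emph{inner} if it has the same limit as a true atom, and \emph{outer} otherwise. Eventually the total outer weight $\eta'$ is at least $\eta$. We may assume that $p_j/\eta'\to w_j$ for each outer atom.

Enumerate the inner and true atoms as $(m_i,\sigma_i^2)$, $i\le s$. Put
\[
\mathsf A_i=\sigma_i^2\partial_x+x-m_i,\qquad \mathsf A=\mathsf A_s^{2^{s-1}}\cdots\mathsf A_2^2\mathsf A_1 .
\]
For a polynomial $P$, we have $\mathsf A_i(Pq_u)=(\sigma_i^2P'+\ell P)q_u$, where $\ell$ is affine and vanishes identically only if $u=(m_i,\sigma_i^2)$. Therefore $\mathsf A$ annihilates all the inner and true densities. Its limit $\mathsf A_\infty$ maps any Gaussian density whose parameter is not the limit of a true atom to a nonzero polynomial multiple of that density.

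For $\varphi\in C_c^\infty(\R)$, we have $|\int\mathsf A^*\varphi\,d(P_\theta-P^0)|\le C_\varphi\kappa$. Divide by $\eta'$ and pass to the limit. We get $\mathsf A_\infty\nu=0$ in the sense of distributions, where $\nu=\sum w_jQ_{\lim\theta_j}$. The sum is over the outer atoms that do not escape, and a zero variance stands for a Dirac mass. The leading coefficient of $\mathsf A_\infty$ is a nonzero constant, so $\nu$ is smooth and has no Dirac mass. Nonzero polynomial multiples of distinct Gaussian densities are linearly independent, and $w_j\ge0$. Hence $\nu=0$.

Write $f_\theta=(1-\eta')g+\eta'o$, where $g$ and $o$ are the normalized inner and outer mixtures (take $g=f^0$ if $\eta'=1$). We have shown that $\int_{-R}^Ro\to0$ for every $R$. Moreover,
\[
f_\theta-f^0=(1-\eta')(g-f^0)+\eta'(o-f^0).
\]
The first term has integral $O(\eta')$ on every interval. Apply Lemma \ref{lem-cover}(a), with $\uq(x)=e^{-|x|}$ and $\mathcal B$ the step functions: the first term has norm $O(\eta')$. Its total integral is zero, so by Cauchy-Schwarz its integral on $[-R,R]$ is at most $\eta'/4$ in absolute value, for a large fixed $R$. The integral of the second term on $[-R,R]$ is eventually below $-\eta'/2$. Thus $\kappa\ge\eta'/4$, a contradiction.
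\end{proof}

\subsubsection{An extremal problem for moments}

The next lemma is the key to the uniform rate. Moment comparison and Gauss quadrature were used for the optimal estimation of Gaussian mixtures in \cite{WuY,DWYZ}.

For a probability measure $G=\sum_{j\le k}p_j\delta_{x_j}$ on $\R$ with $k\le K$, put
\[
\mom(G)=\Big(\int x^l\,dG\Big)_{1\le l\le2K-1},\qquad
\Delta_J=\prod_{i<j,\ i,j\in J}|x_i-x_j|,\qquad
\varpi_j=\prod_{i\ne j}|x_i-x_j|,
\]
and $\Delta=\Delta_{\{1,\dots,k\}}$. Define
\[
w(G)=\prod_j\Big(1\vee\frac{p_j}\tau\Big)^{1-a}\max_{J\ne\emptyset}\Delta_J\prod_{j\in J}\frac{p_j}\tau .
\]
Let $\M(G)=(\int x^{i+l}dG)_{0\le i,l<k}$, so that $\det\M=\Delta^2\prod_jp_j$.

Suppose that the atoms are bounded and that $\min_jp_j\varpi_j\ge c\tau$. Then $p_j\ge c\tau$ for all $j$. Since $\Delta/\Delta_J\ge c\prod_{j\notin J}\varpi_j$, the full set $J$ achieves the maximum up to a constant. Hence
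\begin{equation}\label{wreg}
w(G)\asymp\Delta\prod_j(p_j/\tau)^{2-a}=\big(\tau^{-k}\det\M\big)^{2-a}\Delta^{2a-3}.
\end{equation}
Note also that $\min_jp_j\varpi_j^2\ge c\tau$ if and only if $\M\succeq c'\tau\,\mathrm{Id}$, up to a change of constants. One direction is Lagrange interpolation. For the other, test $\M$ on the polynomials $\prod_{i\ne j}(x-x_i)$. Either condition implies $\min_jp_j\varpi_j\ge c''\tau$.

\begin{lemma}\label{lem-mom}
Let $a\le1$, and let $G^0$ have at most $K$ atoms, all in $[-L,L]$. There is a measure $G^*$ with $K$ atoms in $[-L,L]$ such that $|\mom(G^*)-\mom(G^0)|\le C\tau$, $\M(G^*)\succeq c\tau\,\mathrm{Id}$, and
\[
w(G^*)\le C\Lambda^Cw(G),\qquad \Lambda=1+|\mom(G)-\mom(G^0)|/\tau,
\]
for every $G$ with at most $K$ atoms in $[-L-1,L+1]$. The constants depend only on $K$, $L$ and $a$.
\end{lemma}

\begin{proof}
Call a modification of $G$ \emph{admissible} if it changes $\mom$ by at most $C\tau$ and multiplies $w$ by at most $C$. Since $a\le1$, merging equal atoms and discarding zero weights are admissible. So assume that $G$ has $k$ distinct atoms with positive weights. Let $R(x)=\prod_j(x-x_j)$. Let $P$ be the monic orthogonal polynomial of degree $k-1$ for $G$, and $h=\int P^2dG$. The minimality of $h$ among monic polynomials gives $h\le\min_jp_j\varpi_j^2$.

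\emph{Step 1: if $k\ge2$ and $\min_jp_j\varpi_j\le C\tau$, an admissible modification removes an atom.} Let $i$ achieve the minimum, and set
\[
p_j'=p_j-p_iR'(x_i)/R'(x_j).
\]
Then $0\le p_j'\le2p_j$ and $p_i'=0$. The divided difference $\sum_jx_j^l/R'(x_j)$ vanishes for $l=0$ and is bounded for $l<2K$. So the total mass is preserved, and $\mom$ changes by $O(\tau)$. As $a\le1$, $w$ is multiplied by at most $C$.

\emph{Step 2: the same conclusion holds if $k\ge2$ and $h<\tau$.} By Step 1, we may assume $\min_jp_j\varpi_j>\tau$. Add $t\in[0,1]$ to the last diagonal entry of the $k\times k$ Jacobi matrix of $G$. Call the new matrix $\mathsf J_t$, and its spectral measure $G_t$. We use the following classical facts \cite[Chapter III]{Sz}. The measure $G_t$ has $k$ distinct atoms $x_j(t)$, which are the zeros of $R-tP$. It has the same moments as $G$ up to order $2k-2$. Its weights satisfy
\begin{equation}\label{CD}
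p_j(t)\,\varpi_j(t)\,|P(x_j(t))|=h .
\end{equation}
The eigenvalues move by at most $1$. Dividing $x^l$ by $P^2$ leaves a remainder of degree at most $2k-3$, and $\int P^2dG_t=h$. Therefore $|\mom(G_t)-\mom(G)|\le Ch\le C\tau$.

Both $\Delta(t)^2$ and $Y(t)=\sum_jP(x_j(t))^2=\operatorname{tr}P(\mathsf J_t)^2$ are polynomials in $t$ of bounded degree. Moreover $Y$ is monic, so $\max_{[0,1]}Y\ge c\ge ch^2/\tau^2$. By \eqref{CD}, $Y(0)<kh^2/\tau^2$. Let $t_*\le1$ be maximal such that $Y\le kh^2/\tau^2$ on $[0,t_*]$. Whether or not $t_*=1$, we have $\max_{[0,t_*]}Y\asymp h^2/\tau^2$.

For polynomials of bounded degree, $\max|fg|\ge c\max|f|\max|g|$ on any interval, by rescaling and compactness. So there is $t\in[0,t_*]$ with
\[
Y(t)\asymp h^2/\tau^2\qquad\text{and}\qquad\Delta(t)\ge c\Delta(0).
\]
By \eqref{CD}, $\min_jp_j(t)\varpi_j(t)\asymp\tau$. Since $\M(G_t)=\M(G)$ and $2a-3<0$, \eqref{wreg} gives $w(G_t)\le Cw(G)$. Now apply Step 1 to $G_t$.

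\emph{Step 3: regularization.} When $k=1$ we have $h=1$. So after at most $K-1$ reductions we reach a measure with $h\ge\tau$, whose atoms lie in an interval depending only on $K$ and $L$. Complete it to $K$ atoms by adding atoms of weight $\tau$, at unit spacing outside this interval, and renormalize. This is admissible. The resulting measure $\tilde G$ satisfies
\[
\M(\tilde G)\succeq c\tau\,\mathrm{Id},\qquad w(\tilde G)\le Cw(G),\qquad|\mom(\tilde G)-\mom(G^0)|\le C\Lambda\tau .
\]

\emph{Step 4: choice of $G^*$.} The moment vectors of small polynomial perturbations of the uniform density on $[-L,L]$ fill a closed ball $B_0\subset\R^{2K-1}$. On this ball the $K\times K$ moment matrix is at least $c\,\mathrm{Id}$. Let $B=(1-\tau)\mom(G^0)+\tau B_0$. By Gauss quadrature, each point of $B$ is the moment vector of a measure with $K$ atoms in $[-L,L]$, and this measure satisfies $\M\succeq c\tau\,\mathrm{Id}$.

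For a measure with $K$ atoms, the determinantal formula for orthogonal polynomials shows that the coefficients of $(\det\M)R(x)$ are polynomials in $\mom$. Its discriminant
\[
\mathsf Q=(\det\M)^{2K-2}\Delta^2
\]
is thus a fixed polynomial in $\mom$. Let $G^*$ maximize $\mathsf Q$ over $B$. This choice does not depend on $G$.

The ball $B$ has radius $c\tau$, and $\mom(\tilde G)$ is within $C\Lambda\tau$ of its centre. Equivalence of norms on polynomials of bounded degree gives $\mathsf Q(\tilde G)\le C\Lambda^C\mathsf Q(G^*)$. The matrices $\M(\tilde G)$ and $\M(G^*)$ are both at least $c\tau\,\mathrm{Id}$, and they differ by at most $C\Lambda\tau$. So their determinants agree within a factor $(C\Lambda)^K$. Consequently $\Delta(\tilde G)\le C\Lambda^C\Delta(G^*)$, and \eqref{wreg} yields $w(G^*)\le C\Lambda^Cw(\tilde G)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-pac}}

\emph{Step 1: preliminaries.} We may assume $c_0\le1/4$. Let $\mathcal G$ be the set of $\theta$ with $\eta(\theta)\le1/2$ and $\TV(\omega(\theta))\le c_0$. On $\mathcal G$ we have $f_\theta\ge c\uq$. The distributions $P_\theta$ and $P_{\omega(\theta)}$ are within $\eta(\theta)$ in total variation. So Lemma \ref{lem-cover}(a), with $\mathcal B$ the bounded functions, and condition (ii) give
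\begin{equation}\label{equiv}
\TV(\theta)\asymp N(\omega(\theta))+\eta(\theta)\qquad\text{when }\eta(\theta)<1 .
\end{equation}
In particular, $\mathcal G$ contains $\{\TV(\theta)\le c\}$.

If $\alpha<1$, put $B(\theta)=H(P_\theta,P^0)$ and $T=0$. If $\alpha=1$, put $B(\theta)=\TV(\theta)$. In that case let $\mathbf d(P,Q)$ be the supremum of $|\int\varphi\,d(P-Q)|$ over the indicators of $\mathcal A$ and the functions $\varphi_i$ of Lemma \ref{lem-cover}, for all $k\le K$. The argument for \eqref{equiv} gives $\mathbf d(P_\theta,P^0)\ge cB(\theta)$. Put $T=\sqrt n\,\mathbf d(P_n,P^0)$, where $P_n$ is the empirical measure.

Under sampling from any $P$, $\sqrt n\,\mathbf d(P_n,P)$ has bounded mean by the Vapnik-Chervonenkis bound. It has sub-Gaussian tails by the bounded differences inequality. Also $T^2\ge n\mathbf d(P_\theta,P^0)^2/2-n\mathbf d(P_n,P_\theta)^2$. Hence, for $\alpha=1$ and a small $\gamma>0$,
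\begin{equation}\label{test}
\E e^{\gamma T^2}\le C,\qquad \E_\theta e^{-2\gamma T^2}\le Ce^{-cnB(\theta)^2},
\end{equation}
where $\E_\theta$ refers to sampling from $P_\theta$. For all $\alpha$, we have $B\ge c\TV$, and $D\asymp B^2$ on $\mathcal G$.

\emph{Step 2: the likelihood on $\mathcal G$.} Fix a nonempty $I$ with complement $S$. Write the parameters with this index set $I$ as $\theta=(\omega,\xi)$, where $\xi=(p_j,\theta_j)_{j\in S}$. We claim that, for a small $c_1>0$, there are random variables $Y(\xi)$ with $\E Y(\xi)\le C$ such that, almost surely,
\begin{equation}\label{lik}
-\alpha r_n(\theta)+c_1nD(\theta)\le\gamma T^2+\log Y(\xi)\qquad\text{for $\Pi_K$-almost every such }\theta\in\mathcal G .
\end{equation}

Split $\{\omega:\TV(\omega)\le c_0\}$ into the shells $\{N\le\tau\}$ and $\{t/2<N\le t\}$, $t=2^l\tau$, $l\ge1$. Cut each shell as in Lemma \ref{lem-cover}(b). For a nonempty piece, choose a point $\omega_*$ in it, and put $\theta_*=(\omega_*,\xi)$. The map
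\[
z\longmapsto\prod_{i=1}^n\Big(1+(1-\eta)\frac{v(z)(X_i)}{f_{\theta_*}(X_i)}\Big)
\]
is holomorphic with values in $L^2(P_{\theta_*}^{\otimes n})$. Since $\int v\,d\mu=0$ and $f_{\theta_*}\ge c\uq$, its squared norm is at most $(1+C\varepsilon^2t^2)^n$. Let $\Xi$ be the sum of the moduli of its Taylor coefficients at $0$. Cauchy's estimates give
\[
\E_{\theta_*}\Xi^2\le Ce^{C\varepsilon^2nt^2}.
\]
For each $\omega$ in the piece, $e^{-r_n(\theta)}\le e^{-r_n(\theta_*)}\Xi$ almost surely. Also $D(\theta)\le C(B(\theta_*)^2+\varepsilon^2t^2)$ by the triangle inequality. By Fubini's theorem, \eqref{lik} holds with
\[
Y(\xi)=\sum_{\text{pieces}}e^{Cc_1n(B(\theta_*)^2+\varepsilon^2t^2)}\,e^{-\alpha r_n(\theta_*)-\gamma T^2}\,\Xi^\alpha .
\]

If $\alpha<1$, H\"older's inequality with $\alpha'=\alpha/(2-\alpha)<1$ gives
\[
\E\big[e^{-\alpha r_n(\theta_*)}\Xi^\alpha\big]\le\big(\E e^{-\alpha'r_n(\theta_*)}\big)^{1-\alpha/2}\big(\E_{\theta_*}\Xi^2\big)^{\alpha/2}
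\le Ce^{-cnB(\theta_*)^2+C\varepsilon^2nt^2}.
\]
Here we used $\E e^{-\alpha'r_n(\theta_*)}=e^{-(1-\alpha')nD_{\alpha'}(P_{\theta_*},P^0)}$. If $\alpha=1$, the same final bound holds for $\E[e^{-r_n(\theta_*)-\gamma T^2}\Xi]\le\E_{\theta_*}[e^{-\gamma T^2}\Xi]$, by Cauchy-Schwarz and \eqref{test}. By \eqref{equiv}, $B(\theta_*)\ge ct$ on the shells with $l\ge1$. Choosing $c_1$ and $\varepsilon$ small, we obtain $\E Y(\xi)\le C_\varepsilon\sum_{l\ge0}e^{-c4^l}\le C$.

\emph{Step 3: reduction to cells.} Cut $\mathcal S_K$ and $\Theta_0$ into finitely many small pieces, and let $\Theta\setminus\Theta_0$ be one more piece. Their products are called cells. Given $\varepsilon_0>0$, the pieces can be taken so small that any $\theta,\theta'$ in the same cell satisfy
\[
\TV(P_\theta,P_{\theta'})\le C(\varepsilon_0+\eta(\theta))\le C(\varepsilon_0+\TV(\theta)).
\]
For small $\varepsilon_0$, each cell is therefore contained in $\mathcal G$ or in $\{\TV(\theta)>\varepsilon_0\}$.

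Conditioning $\rho\in\mathcal F_K$ on a cell $\mathcal C$ gives a product distribution $\rho^{\mathcal C}$, and
\[
\KL(\rho,\Pi_K)=\sum_{\mathcal C}\rho(\mathcal C)\big[\KL(\rho^{\mathcal C},\Pi_K)+\log\rho(\mathcal C)\big]\ge\sum_{\mathcal C}\rho(\mathcal C)\KL(\rho^{\mathcal C},\Pi_K)-C .
\]
It is thus enough to treat a distribution $\rho\ll\Pi_K$ supported by one cell.

Suppose first that $\TV(\theta)>\varepsilon_0$ on the cell. For small $c_1$ and each $\theta$, we have $\E e^{-\alpha r_n+c_1nD-\gamma T^2}\le C$. This follows from the definition of $D_\alpha$ if $\alpha<1$, and from \eqref{test} if $\alpha=1$. By \eqref{DV} and Markov's inequality, $\Phi_K(\rho)\ge c_1n\int D\,d\rho-Z$. This suffices, because $D\ge c$ on the cell and $\log W\le C\log n$.

Suppose now that the cell lies in $\mathcal G$. Under $\Pi_K$, the variables $\omega$ and $\xi$ are independent and $\omega\sim\Pi_{|I|}$, by the neutrality of the Dirichlet distribution. Under $\rho$, the conditional law of $\omega$ given $\xi$ belongs to $\mathcal F_{|I|}$. Also $W(\theta)\asymp\tau^{-a|S|}W(\omega)$. The chain rule and Lemma \ref{lem-ent}(b) give
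\[
\KL(\rho,\Pi_K)\ge\KL(\rho_\xi,\Pi_\xi)+\int\big[\log(\tau^{a|S|}W(\theta))-C-CN/\tau\big]d\rho,
\]
where $\rho_\xi$ and $\Pi_\xi$ are the laws of $\xi$.

By \eqref{equiv}, $c_1D/2\ge c_2(N^2+\eta^2)$ for some $c_2>0$. Put
\[
Y'=\tau^{-a|S|}\int Y(\xi)e^{-c_2n\eta^2}\,d\Pi_\xi,
\]
the integral being over the values of $\xi$ that occur in the cell. If $S\ne\emptyset$, the prior law of $\sum_{j\in S}p_j$ is $\mathrm{Beta}(a|S|,a|I|)$. Hence $\E Y'\le C$, and this is also clear if $S=\emptyset$. By \eqref{DV},
\[
\KL(\rho_\xi,\Pi_\xi)\ge\int\big[\log Y(\xi)-c_2n\eta^2\big]d\rho-\log(\tau^{a|S|}Y').
\]
Add these bounds to \eqref{lik}, and use $CN/\tau\le c_2nN^2+C'$. We obtain
\[
\Phi_K(\rho)\ge\int\big[c_1nD/2+\log W\big]d\rho-\gamma T^2-\log Y'-C .
\]
The variable $\gamma T^2+\log Y'$ has an exponential upper tail. \qed

\subsection{Proof of Theorem \ref{thm-rate}}

Call \emph{box} a product set $A\subset\Omega_K$ of positive prior mass on which $N\le C\tau$. The distribution $\rho_A=\Pi_K(\cdot\,|A)$ belongs to $\mathcal F_K$. On $A$ we have $\E e^{r_n(\theta)}=(1+\int(f^0-f_\theta)^2/f_\theta)^n\le C$. By Jensen's inequality, $\E\exp(\int r_nd\rho_A)\le C$, so
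\begin{equation}\label{upper}
\Phi_K(\vb^K)\le-\log\Pi_K(A)+Z .
\end{equation}
For every $\varepsilon>0$, $\log(1+\TV(\theta)/\tau)\le\varepsilon nD(\theta)+C_\varepsilon$. Comparing \eqref{upper} with Theorem \ref{thm-pac}, we get the following principle, for any function $\Psi\ge1$:
\begin{equation}\label{principle}
W(\theta)\Pi_K(A)\ge\frac{c\,\Psi(\theta)}{(1+\TV(\theta)/\tau)^{C}}\ \text{ for all }\theta
\quad\Longrightarrow\quad\int(nD+\log\Psi)\,d\vb^K\le Z .
\end{equation}
If $\Psi$ and $1/\Pi_K(A)$ are at most polynomial in $n$, the hypothesis is automatic on $\{\TV(\theta)\ge c\}$. This set contains $\{\eta>1/2\}$.

We now construct a box. Require $|\theta_k-\theta_k^0|\le\tau$ for $k\le K_0$, and $|p_k-p_k^0|\le\tau$ for $2\le k\le K_0$. For $j>K_0$, require $p_j\le\tau$ if $a\le d$, and $|\theta_j-\theta_1^0|\le\tau$ if $a>d$. In both cases $N\le C\tau$, and Assumption \ref{A2} gives $\Pi_K(A)\ge c\tau^{2\lambda_K}$.

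Next suppose that $\omega\in\Omega_k$ and $f_\omega=f^0$. By Carath\'eodory's theorem, $f^0$ is a convex combination of affinely independent components of $\omega$ having positive weight. There are at least $K_0$ of them, by minimality. By \eqref{equiv}, continuity and compactness, every $\theta$ with $\TV(\theta)$ small enough therefore has a set $J\subset I$ with $|J|=K_0$, $V_J\ge c$ and $\min_{j\in J}p_j\ge c$.

Use this $J$ in \eqref{defW}, and distribute $\tau^{-aK}$ among the $K$ components. The components in $J$, together with the remaining factor $\tau$, contribute at least $c\tau^{1-K_0(d+1)}$. Every other component contributes at least $\tau^{-\min(a,d)}$. So for all $\theta$,
\begin{equation}\label{Wlow}
W(\theta)\ge c\tau^{-2\lambda_K}(1+\TV(\theta)/\tau)^{-C}.
\end{equation}
The risk bound follows from \eqref{principle} with $\Psi=1$. Theorem \ref{thm-pac} and \eqref{Wlow} also give, for all $\rho\in\mathcal F_K$,
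\begin{equation}\label{lowK}
\Phi_K(\rho)\ge\lambda_K\log n+cn\int D\,d\rho-Z .
\end{equation}
With \eqref{upper}, this proves the expansion of $\mathcal L(K)$.

Finally, if $\Theta_0=\Theta$, then $H^2\le CN^2\le C\TV^2$ on $\mathcal G$, and $\TV\ge c$ elsewhere. \qed

\subsection{Proofs of Corollaries \ref{cor-exp} and \ref{cor-gauss}}

On a finite set, take $\uq=1$. For $q_u(x)=\exp(u\cdot s(x)-\psi(u))$, take $\uq=e^{-C|s|}$. Analyticity in $\Hs$ follows by dominated convergence, since $s$ has all exponential moments. In both cases $u\mapsto q_u$ is an injective immersion on a compact set, so $\TV(Q_u,Q_v)\ge c|u-v|$. This gives (iii), and the remaining conditions are immediate.

For unit variances and true means in $[-L,L]$, take $\Theta_0=[-L-1,L+1]$, and let $\uq$ be the density of $\mathcal N(0,3/4)$. Then $q_u\ge c\uq$ on $\Theta_0$, and $u\mapsto q_u$ is entire with values in the complexification of $\Hs$. Lemma \ref{lem-far} gives (ii), with $\mathcal A$ the intervals with rational endpoints. Condition (iii) holds because the prior density is bounded. These constants are uniform over $\mathcal P_{K,L}$.

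For unknown variances, let $\Theta_0$ be a union of small disjoint closed discs centred at the true atoms $(m_k,\sigma_k^2)$. Let $\uq$ be the sum of the densities of $\mathcal N(m_k,3\sigma_k^2/4)$. On a complex neighbourhood of the $k$th disc, $|q_u|$ is at most a multiple of the density of $\mathcal N(m_k,5\sigma_k^2/4)$, which belongs to $\Hs$. By identifiability and compactness, a mixture close to $P^0$ gives weight at least $c$ to each disc. This proves (i), and Lemma \ref{lem-far} gives (ii).

By affine invariance, a total variation ball of small radius $\varepsilon$ around $(m,\sigma^2)$ lies in a square of side $C\varepsilon\sigma$ in the coordinates $(m,\sigma)$. In these coordinates both prior densities are at most $C/\sigma^2$, which gives (iii). Assumption \ref{A2} holds because all these priors have positive continuous densities. \qed

\subsection{Proof of Theorem \ref{thm-uniform}}

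All constants below are uniform over $\mathcal P_{K,L}$. The first three steps treat $\alpha=1$ with the loss $\TV^2$. The last step passes to $H^2$.

\emph{Step 1: two comparisons.} The Hermite polynomials satisfy $\int\mathrm{He}_l\,q_u=u^l$, and they define bounded linear forms on $\Hs$. Hence, on $\Omega_k$,
\begin{equation}\label{herm}
|\mom(G_\omega)-\mom(G^0)|\le CN(\omega),\qquad V_J\ge c\Delta_J .
\end{equation}
The second bound uses the Vandermonde determinant. Conversely, for a signed measure $\nu$ with at most $s\le2K$ atoms in $\Theta_0$,
\begin{equation}\label{newton}
\Big\|\int q_u\,\nu(du)\Big\|\le C\max_{0\le l<s}\Big|\int u^l\,\nu(du)\Big| .
\end{equation}
To see this, replace $u\mapsto q_u$ by its Newton interpolation polynomial at these atoms. The divided differences are bounded in $\Hs$.

\emph{Step 2: upper bounds.} Let $a\le1$, and let $G^*=\sum_jp_j^*\delta_{x_j}$ be given by Lemma \ref{lem-mom}. Recall that $p_j^*\ge c\tau$ and $p_j^*\varpi_j\ge c\tau$. For a small constant $\kappa$, define $A$ by
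\[
|\theta_j-x_j|\le\frac{\kappa\tau}{p_j^*}\quad(j\le K),\qquad
\Big|\sum_j(p_j-p_j^*)x_j^l\Big|\le\kappa\tau\quad(1\le l<K),\qquad\sum_jp_j=1 .
\]
Then $\theta_j\in\Theta_0$. Lagrange interpolation gives $|p_j-p_j^*|\le C\kappa\tau/\varpi_j\le p_j^*/2$, so $p\in\mathcal S_K$.

Apply \eqref{newton} to $G^*-G^0$ and to $\sum_j(p_j-p_j^*)\delta_{x_j}$, and use $\sum_jp_j|\theta_j-x_j|\le C\tau$. We find $N\le C\tau$ on $A$, so $A$ is a box. Its set of weights has Lebesgue measure of order $\tau^{K-1}/\Delta(G^*)$. By \eqref{wreg},
\[
\Pi_K(A)\ge c\,\frac{\tau^{K-1}}{\Delta(G^*)}\prod_j(p_j^*)^{a-1}\frac\tau{p_j^*}\asymp\frac{\tau^{aK-1}}{w(G^*)} .
\]
If $\eta(\theta)\le1/2$, then \eqref{herm} gives $W(\theta)\ge c\tau^{1-aK}w(G_{\omega(\theta)})$. Lemma \ref{lem-mom}, \eqref{herm} and \eqref{equiv} now yield
\[
W(\theta)\Pi_K(A)\ge c(1+\TV(\theta)/\tau)^{-C}.
\]
By \eqref{principle}, the risk is at most $C/n$.

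For arbitrary $a$, the parameters within $\tau$ of a $K$-component representation of $P^0$, coordinate by coordinate, form a box of mass at least $n^{-C}$. Since $W\ge c$, Theorem \ref{thm-pac} and \eqref{upper} bound the risk by $C\log(n)/n$.

\emph{Step 3: lower bounds.} The bound $c/n$ holds for any randomized estimator, by Le Cam's argument with $\mathcal N(0,1)$ and $\mathcal N(\tau,1)$.

Let $a>1$, and first take $P^0=\mathcal N(0,1)$, so that $2\lambda_K=K$. Let
\[
E=\Big\{\theta:\max_{i,j}|\theta_i-\theta_j|\le2n^{-1/3}\Big\}.
\]
Suppose $\eta(\theta)\le1/2$, and let $i\in I$ have the largest weight. Taking $J=\{i\}$ or $J=\{i,j\}$ in \eqref{defW} gives
\[
\tau^KW(\theta)\ge c\,\tau^{(1-a)(K-|I|)}\prod_{j\in I}(p_j\vee\tau)^{1-a}\ \Big(1\vee\max_{j\in I}\frac{p_j|\theta_j-\theta_i|}\tau\Big).
\]
All three factors are at least $1$. If $|I|<K$, the first is at least $n^{(a-1)/2}$. If $|I|=K$ and $\theta\notin E$, some $j$ has $|\theta_j-\theta_i|>n^{-1/3}$. Then either $p_j\le n^{-1/12}$ and the second factor is at least $n^{(a-1)/12}$, or the third factor is at least $n^{1/12}$.

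So \eqref{principle} applies with the box from the proof of Theorem \ref{thm-rate}, taking $\Psi=1$ on $E$ and $\Psi=n^b$ elsewhere. Consequently the event $\mathcal E=\{\vb^K(E)<1/2\}$ has probability at most $Cn^{-b'}$ under $P^0$, for some $b'>0$.

Now take $P^1=(1-\epsilon)\mathcal N(0,1)+\epsilon\mathcal N(L,1)$, with $\epsilon^2=\delta\log(n)/n$. By Cauchy-Schwarz,
\[
(P^1)^{\otimes n}(\mathcal E)\le\Big[Cn^{-b'}\big(1+\epsilon^2(e^{L^2}-1)\big)^n\Big]^{1/2},
\]
which tends to $0$ if $\delta$ is small. Compare characteristic functions at the frequency $\pi/L$, after dividing by that of $\mathcal N(0,1)$. The modulus is $1-2\epsilon$ for $P^1$, and at least $1-Cn^{-2/3}$ for $P_\theta$ with $\theta\in E$. Hence $\TV(P_\theta,P^1)\ge c\epsilon$ on $E$. The risk under $P^1$ is therefore at least $c\log(n)/n$.

\emph{Step 4: the Hellinger loss at $\alpha=1$.} It suffices to prove Theorem \ref{thm-pac} with $D=H^2$.

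For $R\ge L+1$ and $t>0$, the mixtures with means in $[-R,R]$ and $H(P_\theta,P^0)\le t$ can be covered by $e^{CR^2}$ Hellinger balls of radius $t/8$. For $t\ge c$, a grid of constant mesh suffices. For small $t$, these parameters are in $\mathcal G$, and $N+\eta\le Ct$. Cover $\omega$ by Lemma \ref{lem-cover}(b). For the remaining components, use grids of mesh $cte^{-CR^2}$ for $p_j\in[0,Ct]$ and $ce^{-CR^2}$ for $\theta_j$. This is enough because $\|q_u\|+\|\partial_uq_u\|\le e^{CR^2}$ on $[-R,R]$, and $H(P_\theta,P_{\theta'})\le C\|f_\theta-f_{\theta'}\|$ on $\mathcal G$.

Given such a local covering bound, \cite[Theorem 7.1]{GGV} provides a test of $P^0$ against the mixtures with means in $[-R,R]$ and $nH^2>x$. For $x\ge1$, its errors are at most $Ce^{CR^2-cx}$ and $e^{-cx}$. Take $R^2=x/C_1$ with $C_1$ large, for each integer $x\ge C_1(L+1)^2$. Let $T^2$ be the supremum of the $x$ for which the test rejects, and $0$ if there is none. Then $\E e^{\gamma T^2}\le C$ for small $\gamma$.

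Given $\theta$, let $x$ be the largest integer below $nH^2(P_\theta,P^0)$. Either $x\le C+C_1\max_j\theta_j^2$, or $T^2\ge x$ with $P_\theta$-probability at least $1-e^{-cx}$. In both cases, for small $\gamma$,
\[
\E_\theta e^{-2\gamma T^2}\le C\exp\Big(2\gamma C_1\max_j\theta_j^2-2\gamma nH^2(P_\theta,P^0)\Big).
\]
This is \eqref{test} with $B=H$, up to the factor $\exp(2\gamma C_1\max_j\theta_j^2)$. That factor is bounded by a function of the atoms outside $\Theta_0$. For small $\gamma$ it is integrable under the prior, and it is independent of the weights. In the proof of Theorem \ref{thm-pac} it multiplies only $\E Y(\xi)$ and the pointwise expectation on the cells where $\TV>\varepsilon_0$. Both are then integrated against the prior, so the proof goes through. \qed

\subsection{Proof of Theorem \ref{thm-wass}}

Let $\TV(\theta)$ be small. By identifiability and compactness, $G_{\omega(\theta)}$ is close to $G^0$. After relabelling, $p_k\ge c$ and $\theta_k$ is as close as we wish to $\theta_k^0$, for $k\in J_0=\{1,\dots,K_0\}$. For $j\in I\setminus J_0$, let $\delta_j=\min_{k\in J_0}|\theta_j-\theta_k|$.

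We claim that $V_{J_0\cup\{j\}}\ge c\delta_j$. When $\theta_j$ is in a small fixed neighbourhood of a true atom, this follows from a first-order expansion and linear independence. Otherwise it follows by compactness, once we know that no $q_u$ with $u\notin\{\theta^0_k\}$ is an affine combination $\sum_kb_kq_{\theta_k^0}$. Such a relation would give $f^0=\varepsilon q_u+\sum_k(p_k^0-\varepsilon b_k)q_{\theta_k^0}$ for small $\varepsilon$, contradicting identifiability.

Using $J_0$ and $J_0\cup\{j\}$ in \eqref{defW}, we obtain
\[
W(\theta)\ge c\tau^{-2\lambda_K}\Big(1+\max_jp_j\delta_j/\tau\Big).
\]
Now move each atom $\theta_j$, $j\in I\setminus J_0$, to the nearest $\theta_k$, $k\in J_0$. This changes $G_\omega$ in $\mathcal W$, and $f_\omega$ in $\Hs$, by at most $C\max_jp_j\delta_j$. The resulting measure has $K_0$ atoms and is close to $G^0$. By linear independence, its distance to $G^0$ is at most $C$ times the distance in $\Hs$ between the densities. With \eqref{equiv}, this gives
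\[
\mathcal W(G_\theta,G^0)\le C\Big(\TV(\theta)+\max_jp_j\delta_j\Big).
\]
Hence \eqref{principle} applies with $\Psi=1+\sqrt n\,\mathcal W(G_\theta,G^0)$. Markov's inequality concludes. \qed

\subsection{Proofs of Theorems \ref{thm-sel} and \ref{thm-sel-unif}}

Write $\hat\rho=\vb^{\hat K}$. By the definition of $\hat K$ and \eqref{upper},
\begin{equation}\label{sel}
\Phi_{\hat K}(\hat\rho)-\log\pi_{\hat K}\le\lambda_{K_0}\log n+Z .
\end{equation}

\emph{Finite range.} For $K>K_0$, \eqref{lowK} holds and $\lambda_K\ge\lambda_{K_0}+\min(a,d)/2$. For $K<K_0$, compactness, minimality and \eqref{equiv} give $\TV(\theta)\ge c$ on $\Theta_K$. Theorem \ref{thm-pac} then gives $\Phi_K(\rho)\ge cn+cn\int D\,d\rho-Z$. Comparing with \eqref{sel},
\begin{equation}\label{fin}
n\int D\,d\hat\rho+\mathbf 1\{\hat K\ne K_0\}\log n\le Z .
\end{equation}
This proves Theorem \ref{thm-sel} for a finite range.

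\emph{Infinite range.} Let $\beta=(1+\alpha)/2$. Apply \eqref{DV} with the prior $\sum_K2^{-K}\Pi_K$ and $h=-\beta r_n+(1-\beta)nD_\beta(P_\theta,P^0)$, for which $\E e^h=1$. Simultaneously for all $K$ and $\rho$,
\[
\beta\int r_n\,d\rho+\KL(\rho,\Pi_K)+K\log2\ge(1-\beta)n\int D_\beta\,d\rho-Z .
\]
Multiplying by $\alpha/\beta<1$, we deduce
\[
\Phi_K(\rho)+K\log 2\ge c\Big[n\int D\,d\rho+\KL(\rho,\Pi_K)+K\Big]-Z .
\]
In particular $\hat K$ exists, and by \eqref{sel},
\begin{equation}\label{crude}
n\int D\,d\hat\rho+\KL(\hat\rho,\Pi_{\hat K})+\hat K\le C_2\log n+Z .
\end{equation}

Work on the event where this last $Z$ is at most $\log n$. There $\hat K\le C\log n$ and $\int\TV(\theta)\,d\hat\rho\le t:=n^{-1/3}$. Fix an integer $k$, and suppose that $\hat K\ge k+1/a$. The prior density of $(p_1,\dots,p_k)$ is then at most $C_k\hat K^{C_k}\prod_{j\le k}p_j^{a-1}$. Let $s_j=t\vee\int p_j\,d\hat\rho$. Apply \eqref{DV} to the weights with $h=-\sum_{j\le k}p_j/s_j$, and add Lemma \ref{lem-ent}(a) for $j\le k$. This gives
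\begin{align*}
\KL(\hat\rho,\Pi_{\hat K})&\ge\sum_{j\le k}\Big[a\log\frac1{s_j}+d\log\frac{s_j}t\Big]-C_k\log\log n\\
&\ge\frac k3\min(a,d)\log n-C_k\log\log n .
\end{align*}
For $k$ large enough, this contradicts \eqref{crude} when $n\ge n_0$. So $\hat K$ is bounded by a constant on this event, and \eqref{fin} holds there. The complementary event has probability at most $Cn^{-b}$. By \eqref{crude} and Cauchy-Schwarz, it contributes $o(1/n)$ to the risk. This proves Theorem \ref{thm-sel}.

\emph{Proof of Theorem \ref{thm-sel-unif}.} The box of mass $n^{-C}$ from Step 2 of the proof of Theorem \ref{thm-uniform} gives \eqref{sel}, with $C\log n$ in place of $\lambda_{K_0}\log n$, uniformly over $\mathcal P_{K,L}$. The upper bound follows from Theorem \ref{thm-pac} for a finite range (using Step 4 of that proof if $\alpha=1$), and from \eqref{crude} for the infinite range.

For the lower bound, Theorem \ref{thm-sel} shows that $\mathcal E=\{\hat K\ne1\}$ has probability at most $Cn^{-b}$ under $\mathcal N(0,1)$. As in Step 3 of the same proof, its probability under $P^1$ tends to $0$ for small $\delta$. Every unit-variance Gaussian is at total variation distance at least $c\epsilon$ from $P^1$. So the risk under $P^1$ is at least $c\log(n)/n$. \qed

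\end{document}
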